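\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\dir}{dir}

\title{On the M\"obius function and the $h$-vectors of a lower Eulerian
Cohen-Macaulay poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inequality of Athanasiadis bounds the next to last entry of the toric
$h$-vector of a lower Eulerian Cohen-Macaulay poset from below, in terms of the
M\"obius function. The inequality is extended to one more entry for posets with
polytopal intervals, to all entries for polytopal complexes in Euclidean space,
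and to all entries but at most one for cubical posets. Stanley's nonnegativity
conjecture follows for cubical posets of rank congruent to $0$ or $3$ modulo $4$.
Adin's cubical $h$-vector is shown to be nonnegative for Cohen-Macaulay cubical
posets whose hyperplanes are two-sided and do not cross themselves.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout this paper, $P$ is a finite lower Eulerian poset of rank $d \ge 1$,
with minimum element $\hat0$ and rank function $\rho$, and $\hat P$ is $P$ with a
new maximum element $\hat1$. We write $(h_0(P),\dots,h_d(P))$ for the toric
$h$-vector of $P$ and $g_k(y)$ for the coefficient of $q^k$ in the toric
$g$-polynomial of $[\hat0,y]$; definitions are given in Section~\ref{sec:pre}.
Call $P$ \emph{polytopal} (respectively, \emph{cubical}) if each interval
$[\hat0,y]$ is the face lattice of a convex polytope (respectively, of a cube).
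A \emph{folding} of $P$ into a poset $Q$ is an order-preserving map
$\varphi: P \to Q$ which sends each interval $[\hat0,y]$ isomorphically onto
$[\hat0,\varphi(y)]$. The rank of $Q$ may exceed that of $P$.

\begin{theorem} \label{thm:main}
Let $P$ be Cohen-Macaulay over some field, let $0 \le k \le d$ and let
$\gamma_k(P)$ be the least value of $g_k(y)$ on the maximal elements $y$ of $P$.
Then
\begin{equation} \label{eq:main}
h_{d-k}(P) \ \ge \ \gamma_k(P) \, |\mu_{\hat P}(\hat0,\hat1)|
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $k \le 1$;
\item[(b)] $k=2$ and $P$ is polytopal;
\item[(c)] $P$ folds into the face poset of a polytopal complex in Euclidean
space;
\item[(d)] $P$ is cubical, and $d-k$ is even or different from
$\lceil d/2 \rceil$.
\end{itemize}
\end{theorem}

The case $k=1$ is the main theorem of Athanasiadis \cite[Theorem 1.1]{Ath12}.
Indeed, let $\alpha(y)$ be the number of atoms in $[\hat0,y]$. By
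\cite[Section 5.1]{Ath12},
\begin{equation} \label{eq:k=1}
g_1(y) = \alpha(y)-\rho(y), \qquad
h_{d-1}(P) = \sum_{\rho(a)=1} |\mu_{\hat P}(a,\hat1)|
- d\,|\mu_{\hat P}(\hat0,\hat1)|.
\end{equation}
So for $k=1$, inequality (\ref{eq:main}) says that the sum over the atoms is at
least $\min_y \alpha(y) \cdot |\mu_{\hat P}(\hat0,\hat1)|$. Our method gives a
short proof of this. For every $k \le d/2$, equality holds in (\ref{eq:main}) for
two copies of a polytope glued along their boundaries.

The inequality of \cite{Ath12} was aimed at two open problems. The first is
Stanley's conjecture \cite[Conjecture 4.2 (b)]{Sta87} that the toric $h$-vector
of $P$ is nonnegative when $P$ is a Cohen-Macaulay meet-semilattice. The entries
$h_0$, $h_1$ and $h_d$ are easily seen to be nonnegative, and $h_{d-1}$ is
treated in \cite{Ath12}. For cubical complexes the conjecture was proved by Chan
\cite{Ch91} under the assumption of shellability; see also \cite{BH13, Het12}.
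The following statement needs neither shellability nor the semilattice property.

\begin{corollary} \label{cor:toric}
Let $P$ be Cohen-Macaulay.
\begin{itemize}
\item[(i)] If $P$ is cubical, then $h_j(P) \ge 0$ for all
$j \ne \lceil d/2 \rceil$, and for all $j$ if $d \equiv 0, 3 \pmod 4$.
\item[(ii)] If $P$ is polytopal and $d \ge 2$, then $h_{d-2}(P) \ge 0$. If
moreover $d \le 5$, then $h_j(P) \ge 0$ for all $j$.
\end{itemize}
\end{corollary}

All entries are also nonnegative in case (c) of the theorem. That much is a
routine extension of the argument used for complete fans in \cite{BBFK, BL03},
combined with Karu's theorem \cite{Ka04}. It requires global linear functions,
which an abstract polytopal or cubical poset does not provide.

The second problem is Adin's question \cite[Question 1]{Ad96} whether the cubical
$h$-vector $(h^{(c)}_0(P),\dots,h^{(c)}_d(P))$ of a Cohen-Macaulay cubical
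complex is nonnegative. It was extended to cubical posets in \cite{Ath12}. The
answer is known to be positive for shellable complexes \cite{Ad96}, for cubical
barycentric subdivisions of simplicial complexes \cite{Het96} and, in general,
for the entries of index $0$, $1$, $d-1$ and $d$; see \cite[Section 2]{Ath21}.
We add the index $2$ to this list (Lemma~\ref{lem:known}) and prove the following
result on all entries.

\begin{theorem} \label{thm:adin}
If a Cohen-Macaulay cubical poset $P$ folds into the face lattice of a cube of
any dimension, then $h^{(c)}_i(P) \ge 0$ for $0 \le i \le d$.
\end{theorem}

This covers all Cohen-Macaulay subcomplexes of cubes, hence the complexes of
\cite{Het96}, and all finite Cohen-Macaulay subcomplexes of the cubical grid in
$\RR^m$. More generally, a folding exists whenever the hyperplanes of $P$ are
two-sided and none crosses itself (Proposition~\ref{prop:fold}). We do not settle
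either problem in full generality.

Section~\ref{sec:pre} collects the background. Section~\ref{sec:sheaves} gives a
criterion for (\ref{eq:main}) in terms of sheaves on $P$.
Section~\ref{sec:cubes} studies the coefficients which express the toric
$h$-vector of a cubical poset through its cubical $h$-vector. These two tools
yield Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The proofs of
Corollary~\ref{cor:toric} and Theorem~\ref{thm:adin} are in
Section~\ref{sec:app}.

\section{Preliminaries}
\label{sec:pre}

A poset which is Cohen-Macaulay over some field is Cohen-Macaulay over $\RR$, so
all vector spaces and homology groups will be real. From now on $P$ is assumed to
be Cohen-Macaulay, and we set $b(x) = |\mu_{\hat P}(x,\hat1)|$.

\subsection{Chain complexes}
\label{subsec:chain}

The open intervals $(\hat0,y)$ of $P$ are Gorenstein*, so $P$ is a quasi CW-poset
in the sense of \cite{MY14}. We use the following facts from
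\cite[Section 3]{MY14}. There is an \emph{incidence function} $\varepsilon(y,x)$,
nonzero exactly when $y$ covers $x$, such that
$\partial y = \sum_x \varepsilon(y,x)\,x$ defines a chain complex with basis $P$.
Up to isomorphism, this complex does not depend on $\varepsilon$. The same holds
for any nonempty order ideal $Q$ of $P_{\ge z}$, and the homology of the complex
with basis $Q$, in rank $r$, is the reduced homology of the order complex of
$Q \smallsetminus \{z\}$ in dimension $r-\rho(z)-1$.

In particular, since $P$ is Cohen-Macaulay, the complex $C(z)$ with basis
$P_{\ge z}$ has homology only in rank $d$, of dimension $b(z)$.

\subsection{The toric $h$-vector}

Following \cite{Sta87}, set $g(\hat0;q)=1$. For $y>\hat0$, let
$g(y;q) = \sum_k g_k(y) q^k$ consist of the terms of degree less than $\rho(y)/2$
in $-\sum_{x<y} g(x;q)(q-1)^{\rho(y)-\rho(x)}$. The toric $h$-vector is given by
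\begin{equation} \label{eq:toric}
\sum_{k=0}^d h_{d-k}(P)\,q^k \ = \ \sum_{x \in P} g(x;q)\,(q-1)^{d-\rho(x)}.
\end{equation}
If $P$ has a maximum element $y$, then $h_j(P)=g_j(y)$ for all $j$, by the
generalized Dehn-Sommerville equations \cite[Theorem 2.4]{Sta87}.

Suppose that $[\hat0,x]$ is the face lattice of a polytope. Then $g_k(x) \ge 0$
for all $k$ \cite{Ka04}. Triangulate the two-dimensional faces by diagonals and
let $e(x)$ be the total number of edges and diagonals. Then \cite{Br06, Kal87}
\begin{equation} \label{eq:g2}
g_2(x) \ = \ e(x) - (\rho(x)-1)\,\alpha(x) + \binom{\rho(x)}{2}.
\end{equation}

\subsection{The cubical $h$-vector}
\label{subsec:cubical}

Let $P$ be cubical, set $n=d-1$ and let $f_m$ be the number of elements of rank
$m+1$. These are the $m$-dimensional cubes of a regular cell complex $X$. Adin's
short cubical $h$-polynomial and cubical $h$-vector \cite{Ad96} are defined by
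$h^{(c)}_0(P)=2^n$ and
\begin{equation} \label{eq:cubical}
h^{(sc)}(P,q) \ = \ \sum_{m=0}^n f_m (2q)^m (1-q)^{n-m}
\ = \ \sum_{i=0}^n \bigl(h^{(c)}_i(P)+h^{(c)}_{i+1}(P)\bigr) q^i.
\end{equation}
We write $\eta_i = h^{(c)}_i(P)/2^n$, so that $\eta_0=1$ and $\eta_d=b(\hat0)$.
For each vertex $v$, the poset $P_{\ge v}$ is a Cohen-Macaulay simplicial poset
of rank $n$. As observed by Hetyei \cite[Theorem 9]{Ad96},
\begin{equation} \label{eq:links}
h^{(sc)}(P,q) \ = \ \sum_v h(P_{\ge v},q),
\end{equation}
where the summands are simplicial $h$-polynomials.

\begin{lemma} \label{lem:known}
If $n \ge 2$, then $\eta_1, \eta_2, \eta_n \ge 0$ and $\eta_i+\eta_{i+1} \ge 0$
for $0 \le i \le n$.
\end{lemma}

\begin{proof}
The sums are nonnegative by (\ref{eq:links}), since Cohen-Macaulay simplicial
posets have nonnegative $h$-vectors \cite{Sta91}. We have
$h^{(c)}_1(P) = f_0-2^n \ge 0$, and $\eta_n \ge 0$ is
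\cite[Corollary 1.2]{Ath12}.

It remains to consider $h^{(c)}_2(P) = 2f_1-(n+1)f_0+2^n$, which vanishes for a
single cube. Cohen-Macaulay complexes are strongly connected. So we can add the
$n$-cubes of $X$ one at a time, each sharing an $(n-1)$-face with an earlier one.
If a cube brings $s$ new vertices, these all lie in the opposite $(n-1)$-face and
span at most $(n-1)s/2$ of its edges. Thus at least $ns-(n-1)s/2=(n+1)s/2$ edges
of the cube contain a new vertex, and $2f_1-(n+1)f_0$ does not decrease.
\end{proof}

\section{Flabby sheaves on Cohen-Macaulay posets}
\label{sec:sheaves}

Let $S$ be a polynomial ring over $\RR$ with its standard grading. A \emph{sheaf}
$L$ on $P$ consists of finitely generated, nonnegatively graded $S$-modules $L_x$
and of compatible, degree-preserving homomorphisms $L_y \to L_x$ for $x \le y$,
called restrictions. A \emph{section} over an order ideal is a family of elements
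$s_x \in L_x$, for $x$ in the ideal, which is preserved by the restrictions. The
sheaf is \emph{flabby} if every such section extends to $P$. Equivalently, for
every $x$, each section over $P_{<x}$ comes from an element of $L_x$.

Set $C^i = \bigoplus_{\rho(x)=d-i} L_x$. The restrictions, multiplied by
$\varepsilon$, define a differential $C^i \to C^{i+1}$. Let $M$ be its kernel on
$C^0$. Part (i) of the next statement is the usual cellular resolution; compare
\cite[Section 2]{Br06} and \cite[Section 3]{MY14}. Part (ii) is the source of our
lower bounds.

\begin{proposition} \label{prop:sheaf}
Let $L$ be flabby.
\begin{itemize}
\item[(i)] The sequence $0 \to M \to C^0 \to \cdots \to C^d \to 0$ is exact.
\item[(ii)] There is a set $\mathcal B$ of $b(\hat0)$ maximal elements of $P$
such that the projection $M \to \bigoplus_{y \in \mathcal B} L_y$ is surjective.
\end{itemize}
\end{proposition}

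\begin{proof}
For each $z \in P$, choose a homogeneous basis of the space of elements of $L_z$
which restrict to zero on $P_{<z}$. Extend each basis element by zero to all
$x \not\ge z$, and then, by flabbiness, to a homogeneous section over $P$. The
sections which belong to elements $z \le x$ restrict to a basis of $L_x$, as one
sees by building up $[\hat0,x]$ one element at a time. The other sections vanish
at $x$. Hence $C^\bullet$ is, as a complex of vector spaces, a direct sum of
copies of the complexes $C(z)$. This proves (i).

The top cycles of $C(\hat0)$ form a $b(\hat0)$-dimensional space $Z$ of real
functions on the maximal elements of $P$. Choose $\mathcal B$ so that restriction
$Z \to \RR^{\mathcal B}$ is bijective. Given $y \in \mathcal B$ and $u \in L_y$,
take a section $s$ over $P$ with $s_y=u$, and take $\zeta \in Z$ equal to $1$ at
$y$ and to $0$ on the rest of $\mathcal B$. The element $(\zeta_x s_x)$ of $C^0$
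lies in $M$ and projects to $u$. This proves (ii).
\end{proof}

For a sequence $\theta=(\theta_1,\dots,\theta_d)$ of linear forms in $S$, we
denote by $H_p(\theta;N)_k$ the component of internal degree $k$ of the $p$th
Koszul homology of a graded module $N$.

\begin{corollary} \label{cor:criterion}
Inequality (\ref{eq:main}) holds if there are a flabby sheaf $L$ and linear forms
$\theta_1,\dots,\theta_d$ such that, for all $x \in P$,
\begin{itemize}
\item[(A)] $(1-q)^{\rho(x)} \Hilb(L_x,q) \equiv g(x;q) \pmod{q^{k+1}}$;
\item[(B)] $H_p(\theta;L_x)_k=0$ for $p>d-\rho(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $Z^i$ be the kernel of the differential on $C^i$, and set $Z^{d+1}=0$. The
sequences $0 \to Z^i \to C^i \to Z^{i+1} \to 0$ are exact and give exact
sequences
$$ H_{p+1}(\theta;Z^{i+1})_k \to H_p(\theta;Z^i)_k \to H_p(\theta;C^i)_k. $$
By (B) and descending induction, $H_p(\theta;Z^i)_k=0$ for $p>i$. Thus the higher
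Koszul homology of $M=Z^0$ vanishes in degree $k$, and $\dim (M/\theta M)_k$ is
the coefficient of $q^k$ in
$$ (1-q)^d \Hilb(M,q) \ = \ \sum_{x \in P} (-1)^{d-\rho(x)} (1-q)^d
\Hilb(L_x,q). $$
By (A) and (\ref{eq:toric}), this coefficient is $h_{d-k}(P)$. In the same way,
(A) and (B) give $\dim (L_y/\theta L_y)_k = g_k(y)$ for maximal $y$. Reducing the
surjection of Proposition~\ref{prop:sheaf}~(ii) modulo $\theta$, we get
$h_{d-k}(P) \ge \sum_{y \in \mathcal B} g_k(y) \ge \gamma_k(P)\, b(\hat0)$.
\end{proof}

\section{Toric and cubical $h$-vectors}
\label{sec:cubes}

In this section $P$ is cubical and $n=d-1 \ge 2$. The toric $h$-vector is a
nonnegative linear combination of the $\eta_i$; descriptions of the coefficients
appear in \cite{BH13, Ch91, Het12}. Since the $\eta_i$ are not known to be
nonnegative, we need to control the alternating sums of these coefficients.

Let $G_m(t)=\sum_j g_{m,j}t^j$ be the $g$-polynomial of the $m$-cube, which has
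degree at most $m/2$. Set $\bar G_m(t)=t^{m+1}G_m(1/t)$ and $\lambda=1-t$, and
write $\Cat_m$ for the Catalan numbers. Define an $\RR[t]$-linear map
$\Lambda: \RR[t,\xi] \to \RR[t]$ by $\Lambda(\xi^{2m})=\Cat_m t^m$ and
$\Lambda(\xi^{2m+1})=0$. Let $A=\xi+2t$ and $B=\xi+2$. The coefficient of $t^r$
in $\Lambda(B^m)$, and of $t^{m-r}$ in $\Lambda(A^m)$, is
$$ a_{m,r} \ = \ 2^{m-2r}\binom{m}{2r}\Cat_r. $$

\begin{lemma} \label{lem:expansion}
Define $w_0(j)=g_{n,j}$, $w_d(j)=g_{n,d-j}$ and
$w_i(j)=2\,[t^{j-1}]\,\Lambda(A^{i-1}B^{n-i})$ for $1 \le i \le n$. Then
$$ h_j(P) = \sum_{i=0}^d w_i(j)\,\eta_i \qquad \text{and} \qquad
\sum_{i=0}^d (-1)^i w_i(j) = (-1)^j\binom{d}{j}. $$
\end{lemma}

\begin{proof}
Gessel's formula \cite[Proposition 2.6]{Sta87} reads
$G_m=\sum_r \Cat_{m-r}\binom{m-r}{r}(t-1)^r$. Equivalently,
\begin{equation} \label{eq:gessel}
\mathcal G(z) \ := \ \sum_m G_m z^m \ = \ \sum_r \Cat_r\, z^r(1-\lambda z)^r.
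\end{equation}
With $D=(1-2z)^2-4tz^2$, the Catalan generating function gives
$$ (1-\lambda z)\,\mathcal G(z) = \frac{1-\sqrt D}{2z}, \qquad
\sum_m \Lambda(B^m)z^m = \frac{1-2z-\sqrt D}{2tz^2}. $$
Therefore $G_{m+1}-\lambda G_m=t\Lambda(B^m)$. Reversing the coefficients, we get
\begin{equation} \label{eq:rec}
\bar G_{m+1}+\lambda \bar G_m \ = \ t\,\Lambda(A^m).
\end{equation}

Define a linear map $T$ by $T(s^m)=\lambda^{n-m}\bar G_m$ for $0 \le m \le n$,
and let $f(s)=\sum_m f_m s^m$. By (\ref{eq:toric}), we have
$\sum_j h_j(P)t^j = \eta_0\lambda^d+T(f)$. Substituting $s=2q/(1-q)$ in
(\ref{eq:cubical}) gives
\begin{align*}
f(s) &= \sum_{i=0}^n (\eta_i+\eta_{i+1})\,s^i(s+2)^{n-i} \\
&= \eta_0(s+2)^n + 2(s+1)\sum_{i=1}^n \eta_i\, s^{i-1}(s+2)^{n-i} + \eta_d s^n.
\end{align*}
The case of a single cube shows that $T((s+2)^n)=G_n-\lambda^d$. By
(\ref{eq:rec}) we have $T((s+1)s^m)=t\Lambda(A^m\lambda^{n-1-m})$ for $m<n$.
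Since $A+2\lambda=B$, it follows that
$$ \eta_0\lambda^d+T(f) \ = \ \eta_0G_n
+ 2t\sum_{i=1}^n \eta_i\,\Lambda(A^{i-1}B^{n-i}) + \eta_d\,\bar G_n. $$
This is the first formula. The last identity holds for arbitrary numbers
$\eta_i$, with $f$ defined by the previous display. The choice $\eta_i=(-1)^i$
gives $f=0$ and yields the second formula.
\end{proof}

\begin{lemma} \label{lem:unimodal}
For $1 \le j \le n$, the sequence $w_1(j),\dots,w_n(j)$ is nonnegative and
unimodal, and $w_i(j)=w_{d-i}(d-j)$ for $0 \le i \le d$.
\end{lemma}

\begin{proof}
Set $N=n-1$, $r=j-1$ and $s=N-r$. Since $uA+vB=(u+v)\xi+2(ut+v)$, taking the
coefficient of $t^r$ in $\Lambda((uA+vB)^N)$ gives
\begin{equation} \label{eq:jacobi}
\sum_{i=0}^N \binom{N}{i} w_{i+1}(j)\,u^iv^{N-i} \ = \
2^{N+1}N!\,u^rv^s\,F\!\left(\frac{(u+v)^2}{4uv}\right),
\end{equation}
where
$$ F(z) \ = \ \sum_{m=0}^{\min(r,s)} \frac{z^m}{m!\,(m+1)!\,(r-m)!\,(s-m)!}. $$
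Nonnegativity and symmetry follow at once.

By symmetry we may assume that $r \le s$. Then $F(z)$ is a constant multiple of
$$ \sum_m \binom{r+1}{m+1}\binom{s}{m}z^m \ = \
(1-z)^r\,P_r^{(1,s-r)}\!\left(\frac{1+z}{1-z}\right). $$
The Jacobi polynomial $P_r^{(1,s-r)}$ has $r$ roots in $(-1,1)$, so all roots of
$F$ are real and negative. For $v=1$, the polynomial (\ref{eq:jacobi}) is thus a
monomial times a product of factors $(1+u)^2+4\kappa u$ with $\kappa>0$, and it
has only real roots. By Newton's inequalities, $w_1(j),\dots,w_n(j)$ is
log-concave without internal zeros, hence unimodal.
\end{proof}

For the rest of this section fix $1 \le j \le d/2$ and write $w_i=w_i(j)$ and
$c=\binom{d}{j}$. Note that $w_d=0$ and $w_1=2a_{n-1,j-1}$.

\begin{lemma} \label{lem:initial}
\begin{itemize}
\item[(i)] If $2j<n$, then $w_0 \ge c$ and $w_1 \ge w_0+c$.
\item[(ii)] If $2j=n$, then $w_1=w_0+c$. If moreover $j \ge 2$, then
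$w_2 \ge 2c$.
\item[(iii)] If $2j=n+1$, then $w_0=0$ and $w_2 \ge w_1+c$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\ell=n-2j \ge 0$. By (\ref{eq:gessel}), the series
$Y=z\,\mathcal G(z)$ satisfies $Y=z+(1-\lambda z)Y^2$, that is,
$Y=z\,(1+Y+tY^2/(1-Y))$. Lagrange inversion, followed by the change of variable
$Y=u/(1-u)$, gives
\begin{align*}
\frac{d}{c}\,w_0 &= [Y^\ell]\,(1+Y)^{\ell+j+1}(1-Y)^{-j}
= [u^\ell]\,(1-u)^{-2}(1-2u)^{-j} \\
&= \sum_{i=0}^{\ell} (\ell+1-i)\,2^i\binom{i+j-1}{i}.
\end{align*}
With $p=\binom{\ell+j-1}{\ell}$, the formula for $w_1$ becomes
$$ \frac{d}{c}\,w_1 \ = \
2^{\ell+2}\,p\;\frac{(\ell+j)(\ell+j+1)}{(\ell+1)(\ell+2j)}. $$
For $\ell=0$ these two expressions equal $1$ and $d+1$, so $w_1=w_0+c$.

Let $\ell \ge 1$. The first two terms of the sum add up to $\ell+1+2j\ell \ge d$,
so $w_0 \ge c$. The whole sum is at most
$p\sum_i (\ell+1-i)2^i = p\,(2^{\ell+2}-\ell-3)$. In the last fraction above, the
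numerator exceeds the denominator by $j^2-j \ge 0$. Hence
$$ \frac{d}{c}\,(w_1-w_0) \ \ge \ p\,(\ell+3) \ \ge \ j(\ell+3)
\ \ge \ \ell+2j+1 \ = \ d. $$
This proves (i).

The remaining claims concern $j \ge 2$. From $A=B-2+2t$ we get
$$ w_2 \ = \ w_1-4a_{n-2,j-1}+4a_{n-2,j-2}. $$
If $n=2j$, then $w_1=4(2j-1)\Cat_{j-1}$, $a_{n-2,j-1}=\Cat_{j-1}$ and
$a_{n-2,j-2}=2j(j-1)\Cat_{j-1}$. Therefore
$$ w_2 \ = \ 8(j^2-1)\Cat_{j-1} \ \ge \ \frac{4(4j^2-1)}{j+1}\Cat_{j-1}
\ = \ 2c. $$
If $n=2j-1$, then $w_0=0$, $a_{n-2,j-1}=0$ and
$a_{n-2,j-2}=\binom{2j-2}{j-1} \ge c/4$.
\end{proof}

\begin{corollary} \label{cor:alternating}
Set $\sigma_i=w_{i+1}-w_{i+2}+w_{i+3}-\cdots$ for $0 \le i \le n$. Then
$\sigma_1,\dots,\sigma_n \ge 0$, unless $j=d/2$ and $j$ is odd. Moreover,
$\sigma_0 \ge 0$ if $2j<n$ or $j$ is odd.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:unimodal}, there is an index $m$ with
$w_1 \le \cdots \le w_m \ge \cdots \ge w_d=0$. If $i+2 \ge m$, then
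$\sigma_{i+2}$ is the alternating sum of a weakly decreasing nonnegative
sequence. Otherwise $\sigma_{i+2}=\sigma_i+w_{i+2}-w_{i+1} \ge \sigma_i$. In both
cases, $\sigma_i \ge 0$ implies $\sigma_{i+2} \ge 0$.

By Lemma~\ref{lem:expansion},
$$ \sigma_0=w_0-(-1)^jc, \qquad \sigma_1=w_1-w_0+(-1)^jc, \qquad
\sigma_2=w_2-\sigma_1. $$
Lemma~\ref{lem:initial} shows that $\sigma_0 \ge 0$ if $2j<n$ or $j$ is odd, and
that $\sigma_2 \ge 0$ otherwise. It also shows that $\sigma_1 \ge 0$, unless
$2j=n+1$ and $j$ is odd.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

In the first two cases, $S$ has one variable $t_a$ for each atom $a$ of $P$.

\begin{proof}[Proof of (a)]
For $k=0$, both sides of (\ref{eq:main}) equal $b(\hat0)$. For $k=1$, let $L_x$
be the quotient of $S$ by all quadrics and all $t_a$ with $a \not\le x$. This
sheaf is flabby, and the degree one part of $C^\bullet$ is $\bigoplus_a C(a)$.
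Proposition~\ref{prop:sheaf}~(ii) gives
$\sum_a b(a) = \dim M_1 \ge \sum_{y \in \mathcal B}\alpha(y)$. Now apply
(\ref{eq:k=1}).
\end{proof}

\begin{proof}[Proof of (b)]
We use the connection between $g_2$ and rigidity found by Kalai \cite{Kal87}.
Triangulate each polygon of $P$ by diagonals. Let $\Gamma_x$ be the graph formed
by the vertices, edges and chosen diagonals of the polytope $x$. For $x \le y$,
it is an induced subgraph of $\Gamma_y$. Let $L_x$ be the Stanley-Reisner ring of
$\Gamma_x$, regarded as a quotient of $S$, with the natural restrictions.

A nonzero monomial of $L_y$ survives in $L_x$ exactly when $x \ge z$, where $z$
is the smallest face of $y$ containing its support. If $z<y$, then in a section
over $P_{<y}$ this monomial has the same coefficient at all such $x$, namely its
coefficient at $z$. These coefficients define an element of $L_y$ which restricts
to the section, so $L$ is flabby. We have
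$\Hilb(L_x,q)=1+\alpha(x)q+(\alpha(x)+e(x))q^2+\cdots$. Hence condition (A) of
Corollary~\ref{cor:criterion} holds for $k=2$, by (\ref{eq:k=1}) and
(\ref{eq:g2}).

Condition (B) is Zariski open in $\theta$, so it is enough to satisfy it for each
$x$ separately. In degree two, the Koszul complex is
\begin{equation} \label{eq:koszul}
0 \to \textstyle\bigwedge^2 \RR^d \to \RR^d \otimes (L_x)_1 \to (L_x)_2 \to 0.
\end{equation}
There is nothing to check if $\rho(x) \le d-2$. The homology $H_2$ of
(\ref{eq:koszul}) is the exterior square of the kernel of the map
$\RR^d \to (L_x)_1$ given by $\theta$. If $\rho(x)=d-1$, then
$\alpha(x) \ge d-1$, so $H_2=0$ for generic $\theta$.

Let $\rho(x)=d$. Realize $x$ as a convex polytope in $\RR^{d-1}$ with vertices
$p_a$, and set $(\theta_1,\dots,\theta_d)=\sum_{a \le x}(p_a,1)\,t_a$. These
forms are linearly independent, so again $H_2=0$. A linear functional $\omega$ on
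$(L_x)_2$ annihilates the image of the last map in (\ref{eq:koszul}) exactly
when, for each vertex $a$,
$$ \sum_{a'} \omega(t_at_{a'})(p_{a'}-p_a)=0, \qquad
\omega(t_a^2)=-\sum_{a'}\omega(t_at_{a'}), $$
where $a'$ runs over the neighbors of $a$ in $\Gamma_x$. Thus $H_0$ is dual to
the space of stresses of the framework $\Gamma_x$.

The theorem of Alexandrov and Whiteley \cite{Wh84} states that the graph of a
convex polytope of dimension at least three, with its polygons triangulated, is
infinitesimally rigid. The same is clear in dimensions one and two. So the space
of stresses has dimension $e(x)-(d-1)\alpha(x)+\binom d2=g_2(x)$. By (A), this is
also the Euler characteristic of (\ref{eq:koszul}). Hence $H_1=0$, and
Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\varphi$ be a folding into a polytopal complex in $\RR^m$. Placing the
complex at height one in $\RR^{m+1}$ and taking cones, we get a fan. Let $S$ be
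the ring of polynomial functions on $\RR^{m+1}$. The combinatorial intersection
cohomology sheaf $\mathcal L$ of this fan \cite{BBFK, BL03} is flabby. Its stalk
at a cone is a free module over the polynomial functions on the span of that
cone. By Karu's theorem \cite{Ka04}, the degrees of a homogeneous basis are
enumerated by the $g$-polynomial of the corresponding polytope. These facts are
collected in \cite[Section 2]{Br06}.

Let $L_x$ be the stalk of $\mathcal L$ at the cone over $\varphi(x)$. Flabbiness
depends only on the intervals $[\hat0,x]$, so $L$ is flabby, and it satisfies
(A). For generic $\theta$, the first $\rho(x)$ forms are coordinates on the span
of this cone. They form a regular sequence on $L_x$, which gives (B).
\end{proof}

\begin{proof}[Proof of (d)]
By (a) and (b) we may assume that $n=d-1 \ge 2$ and $k \ge 1$. We have
$\gamma_k(P)=g_{n,k}$, which vanishes for $k \ge d/2$. The case $k=d$ is clear,
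since $h_0(P)=1$.

Suppose that $d/2 \le k<d$ and set $j=d-k$. Since $w_i=\sigma_{i-1}+\sigma_i$ for
$1 \le i \le n$ and $\sigma_n=w_d=0$, Lemma~\ref{lem:expansion} gives
$$ h_j(P) \ = \ w_0+w_1\eta_1+\sigma_1\eta_2
+\sum_{i=2}^n \sigma_i\,(\eta_i+\eta_{i+1}). $$
All terms are nonnegative, by Lemma~\ref{lem:known} and
Corollary~\ref{cor:alternating}. The exception in that corollary is excluded by
the hypothesis.

Suppose that $1 \le k<d/2$ and set $j=k$. By the symmetry in
Lemma~\ref{lem:unimodal},
$$ h_{d-k}(P) \ = \ \sum_{i=0}^d w_i\,\eta_{d-i} \ = \
g_{n,k}\,b(\hat0)+\sigma_0\,\eta_n
+\sum_{i=1}^n \sigma_i\,(\eta_{d-i}+\eta_{d-i-1}). $$
All $\sigma_i$ are nonnegative, unless $k=n/2$ and $k$ is even. In that case
$d-k=\lceil d/2 \rceil$ is odd, which is excluded. Lemma~\ref{lem:known} now
yields (\ref{eq:main}).
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{The toric $h$-vector}

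\begin{proof}[Proof of Corollary \ref{cor:toric}]
For polytopal $P$ we have $\gamma_k(P) \ge 0$. Part (i) follows from
Theorem~\ref{thm:main}~(d), since $\lceil d/2 \rceil$ is even for
$d \equiv 0,3 \pmod 4$.

For (ii), cases (a) and (b) of the theorem cover the last three entries. We also
have $h_0(P)=1$ and $h_1(P)=f_0-d \ge 0$, where $f_0$ is the number of atoms.
This leaves $h_2(P)$ for $d=5$, where Kalai's argument \cite{Kal87} applies. By
(\ref{eq:toric}), $h_2(P)=e-4f_0+10$, where $e$ counts all edges and chosen
diagonals of $P$. The graphs $\Gamma_y$, for maximal $y$, are generically rigid
in $\RR^4$. By strong connectivity they can be ordered so that each shares at
least four vertices with an earlier one. Their union is therefore generically
rigid in $\RR^4$, and $e \ge 4f_0-10$.
\end{proof}

\subsection{The cubical $h$-vector}

We prove Theorem~\ref{thm:adin} by averaging Morse inequalities over the vertices
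of the target cube. For simplicial complexes, averaging over vertex orderings is
due to Bagchi and Datta \cite{BD14}, and Murai \cite{Mu15} related the averages
to Betti numbers of face rings.

For polynomials $F$ and $G$, write $F \succeq G$ if $F-G$ is $1+q$ times a
polynomial with nonnegative coefficients. For a finite-dimensional complex $K$,
let $\pi(K)=\sum_i \dim H_i(K)\,q^i$. Then
$\sum_i \dim K_i\,q^i \succeq \pi(K)$. Applying this to the pages of a spectral
sequence shows that $\pi(\mathrm{gr}\,K) \succeq \pi(K)$ when $K$ is filtered.

Let $\varphi$ be a folding of $P$ into the face lattice of $[0,1]^m$. For
$x>\hat0$, let $\dir(x) \subseteq [m] = \{1,\dots,m\}$ be the set of coordinates
which vary on $\varphi(x)$. For a vertex $v$ and $J \subseteq [m]$, let $K(v,J)$
be the chain complex of Section~\ref{subsec:chain} with basis
$\{x \ge v: \dir(x) \subseteq J\}$, where $x$ has degree $|\dir(x)|$.

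\begin{lemma} \label{lem:local}
For every vertex $v$ we have
$2^{m-n}\,h(P_{\ge v},q) \succeq \sum_{J \subseteq [m]} \pi(K(v,J))$.
\end{lemma}

\begin{proof}
Let $R$ be the face ring of the simplicial poset $P_{\ge v}$, with generators
$Y_x$ for $x \ge v$. It is Cohen-Macaulay, with Hilbert series
$h(P_{\ge v},q)/(1-q)^n$ \cite[Section 3]{Sta91}. Let $t_i \in R$ be the sum of
the $Y_x$ with $\dir(x)=\{i\}$. The edges at $v$ of any one cube have distinct
directions. So the products of $Y_x$ with the monomials in
$\{t_i : i \in \dir(x)\}$, for $x \ge v$, form a basis of $R$. For
$i \notin \dir(x)$, the defining relations of $R$ give $t_iY_x=\sum Y_{x'}$,
summed over the $x'$ covering $x$ with $\dir(x')=\dir(x) \cup \{i\}$. In
particular, $R$ is $\ZZ^m$-graded, the degree of $Y_x$ being the indicator vector
of $\dir(x)$.

Let $K=R \otimes \bigwedge \RR^m$ be the Koszul complex of $t_1,\dots,t_m$. We
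index it by the total degree of the factor in $R$, which the differential raises
by one. We compute its homology as in the colorful Hochster formula of
\cite{AR23}. In a multidegree with $i$th coordinate at least $2$, it is the
mapping cone of an isomorphism given by $t_i$, hence acyclic. In the multidegree
which is the indicator vector of $J$, it is isomorphic to the dual of $K(v,J)$.
Thus $\pi(K)=\sum_J \pi(K(v,J))$.

Since $R$ is finite over $\RR[t_1,\dots,t_m]$, a sequence $\theta$ of $n$ generic
linear combinations of the $t_i$ is a system of parameters, hence regular. So $K$
has the same homology as the Koszul complex
$R/\theta R \otimes \bigwedge \RR^{m-n}$ of $m-n$ complementary forms. The
dimensions of the terms of this complex are the coefficients of
$2^{m-n}h(P_{\ge v},q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adin}]
We may assume that $n \ge 1$. Fix $o \in \{0,1\}^m$. For a vertex $v$ of $X$, let
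$J(v,o)$ be the set of coordinates in which $\varphi(v)$ differs from $o$, and
call $|J(v,o)|$ the height of $v$. Every cube $x$ has a unique highest vertex,
namely the vertex $v \le x$ with $\dir(x) \subseteq J(v,o)$. Filter the cellular
chain complex of $X$ by the height of the highest vertex. The associated graded
complex is $\bigoplus_v K(v,J(v,o))$. Since $P$ is Cohen-Macaulay, it follows
that
$$ \sum_v \pi\bigl(K(v,J(v,o))\bigr) \ \succeq \ 1+b(\hat0)\,q^n. $$
Now sum over $o$. For fixed $v$, the set $J(v,o)$ runs once through the subsets
of $[m]$. Lemma~\ref{lem:local} and (\ref{eq:links}) give
$$ h^{(sc)}(P,q) \ \succeq \ 2^n\bigl(1+b(\hat0)\,q^n\bigr). $$
By (\ref{eq:cubical}), the difference of the two sides is
$(1+q)\sum_{i=1}^n h^{(c)}_i(P)\,q^{i-1}$. Hence $h^{(c)}_i(P) \ge 0$ for
$1 \le i \le n$. The two remaining entries are $2^n$ and $2^n b(\hat0)$.
\end{proof}

The hypothesis of Theorem~\ref{thm:adin} can be checked within $X$. As in
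\cite{HW08}, a \emph{hyperplane} is a class of edges under the equivalence
relation generated by being opposite in a square. It \emph{crosses itself} if it
contains two adjacent edges of a square. It is \emph{two-sided} if its edges can
be directed so that opposite edges of a square always point the same way.

\begin{proposition} \label{prop:fold}
A Cohen-Macaulay cubical poset of rank at least three folds into a cube if and
only if all its hyperplanes are two-sided and none crosses itself.
\end{proposition}

\begin{proof}
Given a folding, all edges of a hyperplane are mapped to edges of one direction.
So the hyperplane does not cross itself, and its edges can be directed by the
corresponding coordinate.

Conversely, the directed edges of a two-sided hyperplane $H$ define an integral
$1$-cocycle on $X$. Since $X$ is connected and $H^1(X;\RR)=0$, this is the
coboundary of a function $\varphi_H$ on the vertices. Normalized to vanish at one
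vertex, $\varphi_H$ has integer values, and its parity changes exactly along the
edges of $H$. These parities map the vertices of $X$ to those of a cube with one
coordinate for each hyperplane. If no hyperplane crosses itself, the edge
directions of any cube of $X$ belong to distinct hyperplanes. That cube is then
mapped isomorphically onto a face.
\end{proof}

For cubical posets, Theorem~\ref{thm:main} leaves only the following case open.
By part (c) of the theorem and Proposition~\ref{prop:fold}, a counterexample must
have a hyperplane which is one-sided or crosses itself.

\begin{question}
Does (\ref{eq:main}) hold with $k=\lfloor d/2 \rfloor$ for all Cohen-Macaulay
cubical posets of rank $d \ge 6$, when $d \equiv 1,2 \pmod 4$?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AR23} A.~Adams and V.~Reiner, A colorful Hochster formula and universal
parameters for face rings, \emph{J. Commut. Algebra} {\bf 15} (2023).

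\bibitem{Ad96} R.M.~Adin, A new cubical $h$-vector, \emph{Discrete Math.}
{\bf 157} (1996), 3--14.

\bibitem{Ath12} C.A.~Athanasiadis, On the M\"obius function of a lower Eulerian
Cohen-Macaulay poset, \emph{J. Algebraic Combin.} {\bf 35} (2012), 373--388.

\bibitem{Ath21} C.A.~Athanasiadis, Face numbers of barycentric subdivisions of
cubical complexes, arXiv:2009.02272.

\bibitem{BD14} B.~Bagchi and B.~Datta, On stellated spheres and a tightness
criterion for combinatorial manifolds, \emph{European J. Combin.} {\bf 36}
(2014), 294--313.

\bibitem{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup,
Combinatorial intersection cohomology for fans, \emph{Tohoku Math. J.} {\bf 54}
(2002), 1--41.

\bibitem{BH13} S.~Birdsong and G.~Hetyei, The toric $h$-vector of a cubical
complex in terms of noncrossing partition statistics, arXiv:1302.5020.

\bibitem{Br06} T.~Braden, Remarks on the combinatorial intersection cohomology of
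fans, arXiv:math/0511488.

\bibitem{BL03} P.~Bressler and V.A.~Lunts, Intersection cohomology on nonrational
polytopes, \emph{Compositio Math.} {\bf 135} (2003), 245--278.

\bibitem{Ch91} C.~Chan, Plane trees and $H$-vectors of shellable cubical
complexes, \emph{SIAM J. Discrete Math.} {\bf 4} (1991), 568--574.

\bibitem{HW08} F.~Haglund and D.T.~Wise, Special cube complexes,
\emph{Geom. Funct. Anal.} {\bf 17} (2008), 1551--1620.

\bibitem{Het96} G.~Hetyei, Invariants des complexes cubiques,
\emph{Ann. Sci. Math. Qu\'ebec} {\bf 20} (1996), 35--52.

\bibitem{Het12} G.~Hetyei, A second look at the toric $h$-polynomial of a cubical
complex, arXiv:1002.3601.

\bibitem{Kal87} G.~Kalai, Rigidity and the lower bound theorem I,
\emph{Invent. Math.} {\bf 88} (1987), 125--151.

\bibitem{Ka04} K.~Karu, Hard Lefschetz theorem for nonrational polytopes,
\emph{Invent. Math.} {\bf 157} (2004), 419--447.

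\bibitem{Mu15} S.~Murai, Tight combinatorial manifolds and graded Betti numbers,
\emph{Collect. Math.} {\bf 66} (2015), 367--386.

\bibitem{MY14} S.~Murai and K.~Yanagawa, Squarefree $P$-modules and the
$\mathbf{cd}$-index, arXiv:1310.3888.

\bibitem{Sta87} R.P.~Stanley, Generalized $H$-vectors, intersection cohomology of
toric varieties, and related results, \emph{Adv. Stud. Pure Math.} {\bf 11}
(1987), 187--213.

\bibitem{Sta91} R.P.~Stanley, $f$-vectors and $h$-vectors of simplicial posets,
\emph{J. Pure Appl. Algebra} {\bf 71} (1991), 319--331.

\bibitem{Wh84} W.~Whiteley, Infinitesimally rigid polyhedra I: Statics of
frameworks, \emph{Trans. Amer. Math. Soc.} {\bf 285} (1984), 431--465.

\end{thebibliography}

\end{document}
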